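\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Law}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\title{Sharp error bounds for the Luria--Delbr\"uck approximation\\ in a birth-death branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Kendall's two-type branching process with mutation rate $\nu$, stopped at population size $n$. Cheek and Antal proved that if $n\nu$ converges, then the mutation times converge to a Poisson process and the number of mutants to a generalised Luria--Delbr\"uck distribution. First, we remove the restriction on $n\nu$. We bound the total variation error of both approximations, sharply for large $n\nu$, and determine exactly when it vanishes. At a fixed wildtype population size, the error is of order $\min\{1,\nu\sqrt{\log(e+n\nu)}\}$ for the mutation times and of order $\nu$ for the number of mutants, for every $n$. Second, at a fixed total population size, where the classical distribution eventually fails, we give an explicit correction with error $O(\nu)$ uniformly in $n$. Cell death and arbitrary mutant fitness are allowed throughout.
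\end{abstract}

\section{Introduction}
Luria and Delbr\"uck \cite{ld} showed that the number of mutants in a growing bacterial population carries information about how mutations arise. Lea and Coulson \cite{lc} calculated its distribution under deterministic wildtype growth, and Kendall \cite{dk} let both types of cell follow birth-death processes. In applications Kendall's process is usually observed when the population reaches a given size $n$, and its law is replaced by a generalisation of Lea and Coulson's.

Cheek and Antal \cite{ca} justified the replacement when $n\to\infty$ and the mutation rate $\nu$ tends to zero with $n\nu$ convergent. Their Theorem 4.2 gives a Poisson limit for the mutation times, and their Proposition 4.3 gives the limit of the number of mutants. The limit law had been found heuristically by Kessler and Levine \cite{kl}, and for deterministic wildtype growth by Keller and Antal \cite{ka}. See \cite{hy} for a related limit, and \cite{ca2} for an extension to many sites.

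Other regimes have been treated separately. Stable limits of the approximating law for large $n\nu$ appear in \cite{kl,ka}. For fixed $\nu$ there are limit theorems for triangular urns \cite{sj}. Bertoin's work on percolation \cite{be} covers neutral mutations without death when $\nu$ is of order $1/\log n$. Brouard \cite{br}, and Brouard and Leman \cite{bl}, obtain first-order asymptotics under power-law mutation rates on general trait graphs. These results do not bound the distance between the true and the approximating distributions, and we know of no earlier determination of the range in which it is small.

Our first objective is to find that range, together with the size of the error. Our second objective is an approximation for the number of mutants which is valid at every total population size. The starting point for both is an exact formula, obtained by reversing time. Time reversal of birth-death processes is well known \cite{ap,dl,ihj}. The time-integrated distribution that we compute was studied heuristically in \cite{kl}, and the use of convolution algebras for Poisson approximation goes back to Le Cam \cite{lecam}.

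Section \ref{sec:model} defines the model, and Section \ref{sec:finite} gives the exact formula. Sections \ref{sec:times} and \ref{sec:mutants} state the main results, on mutation times and on the number of mutants. Section \ref{sec:sfs} treats the site frequency spectrum. Section \ref{sec:disc} discusses the ranges of validity, and Section \ref{sec:proofs} contains the proofs.

\section{Two-type model}\label{sec:model}
The wildtype population $A(t)$ is a linear birth-death process with birth rate $\alpha$, death rate $\beta<\alpha$, and $A(0)=1$. We choose the unit of time so that
\[\alpha-\beta=1.\]
Given $A$, the mutation times $T_1<T_2<\cdots$ form a Poisson process with intensity $\nu A(t)$. Each mutation starts an independent copy $Y_i$ of a linear birth-death process $Y$ with rates $\alpha_B,\beta_B\ge0$ and $Y(0)=1$. The relative fitness of mutants is $\gamma=\alpha_B-\beta_B\in\mathbb R$. The ages of the mutations and the number of mutants are
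\[\Xi(t)=\{t-T_i:T_i\le t\},\qquad B(t)=\sum_{T_i\le t}Y_i(t-T_i).\]
We observe them at the times
\[\tau_n=\inf\{t:A(t)\ge n\},\qquad \sigma_n=\inf\{t:A(t)+B(t)\ge n\}.\]
A variable evaluated at one of these times is always conditioned on that time being finite.

Put $\theta=n\nu$ and $\Theta=e+\theta$. Let $\Xi^*$ be a Poisson process on $[0,\infty)$ with intensity $\theta e^{-t}$. Let $(B^*_x)_{x\ge0}$ be a compound Poisson process with rate $\nu$ and jump distribution
\[R(j)=\int_0^\infty e^{-t}\,\P[Y(t)=j]\,dt,\qquad j\ge0.\]
The law of $B^*_n$ is the generalised Luria--Delbr\"uck distribution.

Write $d$ for total variation distance. All statements are for $n\ge2$ and $0<\nu\le\nu_0$. The small constant $\nu_0$, a large constant $\theta_0$, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the four birth and death rates. So do the positive constants $c$ and $C$, which may change from line to line.

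\begin{remark}\label{rem:initial}
Starting from $a_0<n$ wildtype cells changes the law of $(\Xi,B)$ at $\tau_n$ or $\sigma_n$ by at most $a_0\nu$ in total variation. So the upper bounds of Sections \ref{sec:times} to \ref{sec:sfs} hold for any fixed initial number of cells.
\end{remark}

\section{Finite size results}\label{sec:finite}
The pair $H(t)=(\Xi(t),B(t))$ takes values $(\xi,k)$, where $\xi$ is a finite multiset of ages and $k\in\mathbb Z_{\ge0}$. Such pairs are added by taking the union of the multisets and the sum of the integers. Products, powers and exponentials of measures refer to the resulting convolution. We write $\delta_j$ for the unit mass at $(\emptyset,j)$, and $1=\delta_0$. The norm $\|\kappa\|$ is the total mass of $|\kappa|$, and is submultiplicative. The same notation is used for measures on $\mathbb Z_{\ge0}$.

Let $Z$ be a linear birth-death process with \emph{birth} rate $\beta$, \emph{death} rate $\alpha$, and $Z(0)=1$. Let $P_t$ be the law of $(\{t\},Y(t))$. Define
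\[\Lambda=\nu\int_0^\infty Z(t)(P_t-1)\,dt,\qquad \Pi=\E[e^\Lambda],\qquad \Pi_*^x=e^{x\E\Lambda}\quad(x\ge0).\]
Thus $\Pi$ describes mutations whose ages form a Cox process with intensity $\nu Z(t)$. Since $\E Z(t)=e^{-t}$, the marginals of $\Pi_*^n$ are the laws of $\Xi^*$ and $B_n^*$.

\begin{prop}[Occupation measure]\label{green}
For every $a\ge1$,
\[\int_0^\infty\P[A(t)=a,\ H(t)\in\cdot\,]\,dt=\frac{\Pi^a}{\alpha a}.\]
\end{prop}

Without wildtype death, $B(\tau_n)$ is a sum of $n-1$ independent and identically distributed variables \cite[Proposition 6.1]{ca}. Proposition \ref{green} shows that this structure persists with death if all visits to a population size are counted. The next result extracts the first visit.

\begin{prop}[First passage]\label{passage}
We have
\begin{gather}
\|\Law(H(\tau_n))-\Pi^n\|\lesssim\nu/\sqrt\Theta,\label{passtau}\\
\bigg\|\Law(H(\sigma_n))-\sum_{j=0}^{n-1}\Big(1+\frac{\gamma j}{n-j}\Big)\Pi^{n-j}\big|_{\{k=j\}}\bigg\|\lesssim\nu.\label{passsigma}
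\end{gather}
\end{prop}

\section{Mutation times}\label{sec:times}
\begin{theorem}[Mutation times]\label{times}
At a fixed wildtype population size,
\[d(\Xi(\tau_n),\Xi^*)\asymp\min\{1,\nu\sqrt{\log\Theta}\}.\]
At a fixed total population size,
\[d(\Xi(\sigma_n),\Xi^*)\lesssim\min\{1,\epsilon_T\},\qquad
\epsilon_T=\begin{cases}\nu\sqrt\Theta,&\gamma<1;\\ \nu\sqrt\Theta\log n,&\gamma=1;\\ \nu n^{1-1/\gamma}\Theta^{1/(2\gamma)},&\gamma>1,\end{cases}\]
and $\lesssim$ can be replaced by $\asymp$ when $\theta\ge\theta_0$.
\end{theorem}

Clones grow independently of $\Xi(\tau_n)$. So the upper bound at $\tau_n$ applies to any statistic of the clones, such as the size of the largest one.

\begin{remark}\label{rem:future}
Fix $T>0$. The upper bounds still hold, with constants depending on $T$, if mutations up to $T$ time units after the stopping time are included with negative ages, and $\Xi^*$ is extended to $[-T,\infty)$. Letting $n\nu$ converge recovers \cite[Theorem 4.2]{ca}.
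\end{remark}

\section{Number of mutants}\label{sec:mutants}
By Theorem \ref{times}, the Poisson approximation at $\tau_n$ fails for very large $n$. The approximation of the number of mutants does not.

\begin{theorem}[Fixed wildtype population]\label{wild}
For all $n\ge2$,
\[d(B(\tau_n),B_n^*)\asymp\nu.\]
\end{theorem}

At time $\sigma_n$, a population with $k$ mutants has only $n-k$ wildtype cells. To account for this, define
\[\widetilde B_n=\min\{k\ge0:B^*_{n-k}\le k\},\quad\text{so that}\quad \P[\widetilde B_n\le k]=\P[B^*_{n-k}\le k]\quad(0\le k\le n).\]
The definition is suggested by the identity $\P[B(\sigma_n)\le k]=\P[B(\tau_{n-k})\le k]$, which holds when no cells die \cite[Lemma 6.3]{ca}. Also put
\[Q_n(k)=\Big(1+\frac{\gamma k}{n-k}\Big)\P[B^*_{n-k}=k]\quad(0\le k<n),\qquad Q_n(n)=0.\]

\begin{theorem}[Fixed total population]\label{total}
For all $n\ge2$,
\[d(B(\sigma_n),\widetilde B_n)\lesssim\nu\qquad\text{and}\qquad\sum_{k=0}^n\big|\P[B(\sigma_n)=k]-Q_n(k)\big|\lesssim\nu.\]
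\end{theorem}

The order $\nu$ cannot be improved in general. Without death, $\P[B(\sigma_n)=0]=(1+\nu)^{1-n}$, which exceeds $\P[\widetilde B_n=0]=Q_n(0)=e^{-\theta}$ by at least $\nu e^{-\theta}$.

Next we find the cost of omitting the correction.

\begin{theorem}[Error of the classical distribution]\label{classical}
We have
\[d(B(\sigma_n),B_n^*)\lesssim\min\{1,\epsilon_B\},\qquad
\epsilon_B=\begin{cases}\nu\sqrt\Theta,&\gamma<1/2;\\ \nu\sqrt{\Theta/\log\Theta},&\gamma=1/2;\\ \nu\Theta^{1-\gamma},&1/2<\gamma<1;\\ \nu\log^2\Theta,&\gamma=1;\\ \nu n^{1-1/\gamma},&\gamma>1,\end{cases}\]
and $\lesssim$ can be replaced by $\asymp$ when $\theta\ge\theta_0$ or $\gamma\ge1$.
\end{theorem}

\begin{remark}
The lower bound needs some restriction. If $n=2$, $\alpha=\beta_B=1$ and $\beta=\alpha_B=0$, then $B(\sigma_2)$ is Bernoulli$(\nu/(1+\nu))$ and $B^*_2$ is Poisson$(\nu)$. Their distance is $O(\nu^2)$.
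\end{remark}

\section{Site frequency spectrum}\label{sec:sfs}
In the neutral multiple-site model of \cite[Section 7]{ca}, all cells divide at rate $a$ and die at rate $b<a$. At a division, each unmutated site mutates in one daughter with probability $\chi$. Start from one unmutated cell with $S$ sites, and let $B_i(t)$ count the cells mutated at site $i$. Each site follows the two-type model with
\[(\alpha,\beta,\alpha_B,\beta_B,\nu)=\frac{(a(1-\chi),\,b,\,a,\,b,\,a\chi)}{a(1-\chi)-b}.\]
The following replaces the limit in \cite[Proposition 7.3]{ca} by a bound valid at every population size.

\begin{corollary}\label{sfs}
Define $\widetilde B_n$ with these rates. There is $C=C(a,b)$ such that, for all sufficiently small $\chi$ and all $n\ge2$,
\[\sum_{k=0}^n\bigg|\frac1S\,\E\sum_{i=1}^S1_{\{B_i(\sigma_n)=k\}}-\P[\widetilde B_n=k]\bigg|\le C\chi.\]
\end{corollary}

\section{Discussion}\label{sec:disc}
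Let $\nu\to0$, with $n$ varying in any way. At $\tau_n$, the distance of the number of mutants from $B_n^*$ always tends to zero. The distance of the mutation ages from $\Xi^*$ tends to zero if and only if $\nu^2\log n\to0$. At $\sigma_n$, each distance tends to zero if and only if the corresponding entry below does.
\[
\begin{array}{c|c|c}
&\text{mutation times}&\text{number of mutants}\\\hline
\gamma<1/2&n\nu^3&n\nu^3\\
\gamma=1/2&n\nu^3&n\nu^3/\log n\\
1/2<\gamma<1&n\nu^3&n^{1-\gamma}\nu^{2-\gamma}\\
\gamma=1&n\nu^3\log^2n&\nu\log^2n\\
\gamma>1&n^{2\gamma-1}\nu^{2\gamma+1}&n^{\gamma-1}\nu^\gamma
\end{array}
\]
The condition $\theta\ge\theta_0$ does not affect these equivalences, because $\epsilon_T$ and $\epsilon_B$ tend to zero whenever $\theta$ stays bounded.

The parameter estimates for tumours quoted in \cite[Section 8]{ca} give $\theta$ between $10$ and $10^3$, so the dependence on $\theta$ is relevant in practice. Our results concern orders of magnitude. We have not computed the constants, and at $\sigma_n$ with $\theta<\theta_0$ we have in general only upper bounds.

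\section{Proofs}\label{sec:proofs}
\subsection*{Preliminaries}
Write $q=\beta/\alpha$ and $\Theta_x=e+\nu x$. Then $1-q=1/\alpha$, and by gambler's ruin
\[\P[\tau_n<\infty]=\frac1{\alpha(1-q^n)}.\]
A linear birth-death process started from one cell is geometric at each time, given that it is positive \cite[Chapter III]{an}. The explicit law gives
\begin{equation}\label{Z}
\P[Z(t)>0]=\frac1{\alpha e^t-\beta},\qquad \E Z(t)^4\lesssim e^{-t},\qquad \E[Z(t)Z(t')]\lesssim e^{-\max\{t,t'\}}.
\end{equation}

Let $(\Xi_a,S_a)_{a\ge0}$ be a random walk with step law $\Pi$. Put $K_a=|\Xi_a|$ and $p=\P[K_1>0]$. Then
\[\nu\lesssim\P[S_1>0]\le p\le\E K_1=\nu,\qquad\E K_1^2\lesssim\nu.\]
Writing $\Pi=1-p+p\Pi_+$, and $b_a$ for the Binomial$(a,p)$ mass function, we have
\begin{equation}\label{binomial}
\Pi^a=\sum_jb_a(j)\Pi_+^j.
\end{equation}
The $k$-marginals of $\Pi$ and $\Pi_*^x$ are denoted by $\mu$ and $\mu_*^x=e^{x\nu(R-1)}$.

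Let $D$ multiply a measure by the coordinate $k$. The result may be infinite, but is finite on each set $\{k\le l\}$. The operator $D$ obeys the product rule, so
\[D\Pi^a=a\Pi^{a-1}D\Pi,\qquad D\Pi=\E[e^\Lambda D\Lambda],\qquad D\mu_*^x=x\nu\mu_*^xDR.\]
If $\gamma<1$ then $\|D\Pi\|=\|D\Pi_*\|=\nu/(1-\gamma)$. For any $\gamma$, the sequence $j\P[Y(t)=j]$ is unimodal and bounded by $1$. Hence $\|(\delta_1-1)DP_t\|\le2$, and
\begin{equation}\label{variation}
\|(\delta_1-1)DR\|\le2,\qquad\|(\delta_1-1)D\Pi\|\le2\nu.
\end{equation}

\begin{lemma}\label{diagonal}
Let $\eta$ be a probability measure and $\kappa$ a signed measure. Let $x_0\ge\dots\ge x_l\ge0$. Then both
\[\sum_{i=0}^l|\eta^i\kappa|\{k=l-i\}\qquad\text{and}\qquad\sum_{j=0}^l|\mu_*^{x_j}\kappa|\{k=j\}\]
are at most $|\kappa|\{k\le l\}$.
\end{lemma}
\begin{proof}
It suffices to take $\kappa$ a unit mass with coordinate $k_0$. Both sums vanish if $k_0>l$. Otherwise each is a sum of probabilities of disjoint events. Indeed, $i$ plus the $k$-coordinate of an $\eta$-walk after $i$ steps is strictly increasing in $i$, and $j-B^*_{x_j}$ is strictly increasing in $j$.
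\end{proof}

Put $\bar R(j)=\sum_{i>j}R(i)$. Let $\mathcal A=(\alpha_B(\delta_1-1)+\beta_B(\delta_{-1}-1))D$ be the forward generator of $Y$.

\begin{lemma}\label{clone}
We have $R(1)>0$, $\mathcal AR=R-\delta_1$, and
\begin{equation}\label{flux}
\bar R(j)=\alpha_BjR(j)-\beta_B(j+1)R(j+1),\qquad j\ge1.
\end{equation}
If $\gamma\le0$ then $R$ has finite variance. If $\gamma>0$ then, on $j\ge1$, $R(j)\asymp j^{-1-1/\gamma}$ and $jR(j)$ is nonincreasing.
\end{lemma}
\begin{proof}
Clearly $R(1)>0$. Integrating the forward equation against $e^{-t}$ gives $\mathcal AR=R-\delta_1$, and summing over $\{0,\dots,j\}$ gives \eqref{flux}. If $\gamma\le0$ then $\E Y(t)^2\lesssim1+t$.

If $\gamma>0$ then $\P[Y(t)=j]=e^{\gamma t}v^2(1-v)^{j-1}$, where $v=\gamma/(\alpha_Be^{\gamma t}-\beta_B)$. Changing variable,
\[R(j)\asymp\int_0^1v^{1/\gamma}(1-v)^{j-1}dv\asymp j^{-1-1/\gamma}.\]
Iterating \eqref{flux} gives $\alpha_BjR(j)=\sum_{i\ge0}(\beta_B/\alpha_B)^i\bar R(j+i)$, which is nonincreasing.
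\end{proof}

For $b\ge1$ let $\ell(b)=\sum_jR(j)\min\{j,b\}$. By Lemma \ref{clone}, $\ell(b)$ has order $1$, $\log(1+b)$ or $b^{1-1/\gamma}$, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. Therefore
\begin{equation}\label{epsT}
\epsilon_T\asymp\nu\sqrt\Theta\,\ell(n/\sqrt\Theta)\gtrsim\nu\sqrt\Theta.
\end{equation}
If $V$ is a sum of independent variables with law $R$, whose number is $y$ or Poisson$(y)$, then
\begin{equation}\label{trunc}
\E\min\{1,V/b\}\ge1-\E e^{-V/b}\ge1-e^{-y\ell(b)/(2b)}\gtrsim\min\{1,y\ell(b)/b\}.
\end{equation}

\subsection*{Proofs for Sections \ref{sec:model} and \ref{sec:finite}}
\begin{proof}[Proof of Proposition \ref{green}]
Let $r$ and $\hat r$ be the transition rates of $A$ and $Z$. For neighbouring $i,j\ge1$ we have $r(i,j)/i=\hat r(j,i)/j$. Consider a path through the positive states $1=a_0,\dots,a_m=a$ with holding times $h_0,\dots,h_m$. Under $\int_0^\infty\P[A|_{[0,t]}\in\cdot\,]dt$ its density is
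\[\prod_{i<m}r(a_i,a_{i+1})\prod_{i\le m}e^{-(\alpha+\beta)a_ih_i}
=\frac1{\alpha a}\bigg(\alpha\prod_{i<m}\hat r(a_{i+1},a_i)\prod_{i\le m}e^{-(\alpha+\beta)a_ih_i}\bigg).\]
The bracket is the density for $Z$, started from $a$, to follow the reversed path and then jump from $1$ to $0$. Given $A$, the law of $H(t)$ is $\exp(\nu\int_0^tA(t-v)(P_v-1)dv)$. Finally $Z$ started from $a$ dies out almost surely, and is a sum of $a$ independent copies of $Z$ started from $1$.
\end{proof}

Restrict this reversal to paths which stay below $n$ and end at $n-1$, and multiply by the birth rate $\alpha(n-1)$. This shows that $A$, read backwards from $\tau_n$, is $Z$ started from $n-1$ and conditioned to avoid $n$. The probability of avoiding $n$ is nonincreasing in the starting state. So the conditioning lowers birth rates and raises death rates, and the conditioned process can be coupled below the unconditioned one. Jensen's inequality then gives
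\[\P[\Xi(\tau_n)=\emptyset]\ge e^{-(n-1)\nu},\qquad\P[B(\tau_n)=0]\ge e^{-(n-1)\nu(1-R(0))}.\]
For $\Xi^*$ and $B^*_n$ these probabilities equal the right sides with $n$ in place of $n-1$. Consequently
\begin{equation}\label{bounded}
d(\Xi(\tau_n),\Xi^*)\gtrsim\nu e^{-\theta},\qquad d(B(\tau_n),B^*_n)\gtrsim\nu e^{-\theta}.
\end{equation}

\begin{proof}[Proof of Remark \ref{rem:initial}]
By Proposition \ref{green}, the probability of a mutation before $\tau_{a_0}$ is at most $a_0\nu/\alpha$. If there is none and size $n$ is reached, the process restarts at $\tau_{a_0}$ from $a_0$ wildtype cells. The conditioning events have probability at least $1/\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{passage}]
The \emph{level} of a state with $a$ wildtype cells and $k$ mutants is $a$ when we study $\tau_n$, and $a+k$ when we study $\sigma_n$. It changes by at most one at each jump. Kill the process when $A$ hits zero.

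Fix a measurable $F$ with $|F|\le1$. Let $F_t$ be the value of $F(H)$ at the first time in $[t,\infty)$ at which the level is $n$, or zero if there is no such time. Let $u$ be the expectation of $F_0$ as a function of the initial state. Then $|u|\le1$, and $u=F$ on level $n$.

Take $h(a,k)\in[0,1]$ equal to $1$ on levels $n$ and above, with $h(0,0)=q^n$. Regard the start of the process as a wildtype birth from $(0,0)$. Write $\Delta h_t$ for the change in $h$ at a jump time $t$. Pathwise,
\[(1-q^n)F_0=\sum_tF_t\,\Delta h_t.\]
Indeed, the increments of $h$ up to the first visit to level $n$ sum to $1-q^n$. On a later excursion below $n$ which returns, they sum to zero and $F_t$ is constant. On an excursion which does not return, $F_t=0$.

By Proposition \ref{green} the number of nonzero terms has finite mean. On taking expectations, the strong Markov property replaces $F_t$ by $u(A(t),H(t))$. Put $\Gamma_a=D\Pi^a/a=\Pi^{a-1}D\Pi$. Multiplying the occupation measure by the jump rates, we find that $\alpha$ times the expected number of jumps into $\{A=a,H\in\cdot\,\}$ is
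\begin{equation}\label{arrivals}
\alpha\Pi^{a-1},\qquad\beta\Pi^{a+1},\qquad\nu P_0\Pi^a,\qquad\alpha_B\delta_1\Gamma_a,\qquad\beta_B\delta_{-1}\Gamma_a,
\end{equation}
for wildtype births, wildtype deaths, mutations, mutant births and mutant deaths respectively. Thus
\[I:=\E F_0/\P[\tau_n<\infty]\]
is the sum, over $a\ge1$ and the five types of jump, of the integrals of $u\,\Delta h$ against \eqref{arrivals}.

\emph{The time $\tau_n$.} Take $h=q^{n-a}$ for $a<n$. Only wildtype jumps contribute, and
\[I=\int F\,d\Pi^{n-1}+\sum_{a=1}^{n-1}q^{n-a}\int u(a,\cdot)\,d(\Pi^{a-1}-\Pi^{a+1}).\]
Since $b_{a-1}(j)/b_a(j)=(a-j)/(a(1-p))$, equation \eqref{binomial} gives
\[\|\Pi^a-\Pi^{a-1}\|\le\sum_j\frac{b_a(j)|j-ap|}{a(1-p)}\lesssim\min\{p,\sqrt{p/a}\}\lesssim\frac\nu{\sqrt{\Theta_a}}.\]
As $\Theta\le(1+n-a)\Theta_a$, this proves \eqref{passtau}.

\emph{The time $\sigma_n$.} Take $h=\varrho(a,k)^{n-a-k}$ below level $n$. Here $\varrho\equiv q$ if $\gamma<1$, and otherwise
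\[\varrho(a,k)=\frac{\beta a+\beta_Bk}{\alpha a+\alpha_Bk},\qquad\varrho(0,0)=q.\]
In both cases we can fix $\varrho_0$ with $\sup\varrho<\varrho_0<1$. A jump into level $n-j$ has $|\Delta h|\lesssim\varrho_0^j$.

Replace the five measures in \eqref{arrivals} by
\[\alpha\Pi^a,\qquad\beta\Pi^a,\qquad0,\qquad\alpha_B\Gamma_a,\qquad\beta_B\Gamma_a.\]
By \eqref{variation} and $\|\Pi-1\|\le2\nu$, each difference is $\Pi^{a-1}\kappa$ for some $\kappa$ independent of $a$ with $\|\kappa\|\lesssim\nu$. By Lemma \ref{diagonal} the differences have mass $O(\nu)$ on each level. So $I$ changes by $O(\nu)$.

Suppose that $\gamma\ge1$. For a jump from $y$ to a state $x=(a,k)$ on level $l=n-j$, replace $\varrho(y)$ by $\varrho(x)$ in the formula for $h(y)$. This changes $\Delta h$ by $O(\varrho_0^j/l)$, and does not change it for wildtype jumps with $k=0$. By Lemma \ref{diagonal} and its proof, the other jumps into level $l$ have mass at most a constant times
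\[\P[S_l>0]+D\Pi\{k\le l\}\le2l\nu.\]
So again $I$ changes by $O(\nu)$. Now, with $\varrho=\varrho(x)$, the upward and downward jumps into $x$ carry the weights
\[\frac{\alpha a+\alpha_Bk}a\,\varrho^j(1-\varrho)\qquad\text{and}\qquad-\frac{\beta a+\beta_Bk}a\,\varrho^{j-1}(1-\varrho)\]
relative to $u\,d\Pi^a$, the second being absent when $j=0$. They cancel for $j\ge1$, and leave $(a+\gamma k)/a$ for $j=0$. This is the measure in \eqref{passsigma}.

If $\gamma<1$ then $\|D\Pi\|\lesssim\nu$. By Lemma \ref{diagonal}, the terms involving $\Gamma_a$ can be dropped at cost $O(\nu)$, both in $I$ and in \eqref{passsigma}. The wildtype terms cancel below level $n$ as before, and leave weight $1$ on level $n$.

Finally, the events $\{\tau_n<\infty\}$, $\{\sigma_n\text{ precedes killing}\}$ and $\{\sigma_n<\infty\}$ differ only if a mutation occurs and $A$ dies out. By Proposition \ref{green} this has probability at most $\sum_a\nu aq^a/(\alpha a)\lesssim\nu$. So $I=\E[F(H(\sigma_n))\mid\sigma_n<\infty]+O(\nu)$, uniformly in $F$.
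\end{proof}

\subsection*{Proofs for Section \ref{sec:times}}
\begin{lemma}\label{doubling}
Let $\eta,\eta_*$ be probability measures, and let $(g_a)$ be nondecreasing. If $\|\eta_*^a(\eta-\eta_*)\|\le g_a/(a+1)$ for all $a\ge0$, then $\|\eta^n-\eta_*^n\|\le18g_n$.
\end{lemma}
\begin{proof}
Put $\Delta_n=\eta^n-\eta_*^n$, $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$. Then
\[\Delta_n=\eta_*^a\Delta_b+\eta_*^b\Delta_a+\Delta_a\Delta_b.\]
Since $\Delta_b$ is $\eta-\eta_*$ times a sum of $b$ probability measures, and likewise for $\Delta_a$, we get $\|\Delta_n\|\le2g_n+\|\Delta_a\|\|\Delta_b\|$. By induction from $\|\Delta_1\|\le g_0$, we have $\|\Delta_n\|\le3g_n$ whenever $g_n\le1/9$. Otherwise use $\|\Delta_n\|\le2$.
\end{proof}

Each $e^{v\Lambda}$ with $v\ge0$ is a probability measure. So Taylor's formula with integral remainder gives
\begin{equation}\label{taylor}
e^\Lambda=1+\Lambda+\tfrac12\Lambda^2\eta_2=1+\Lambda+\tfrac12\Lambda^2+\tfrac16\Lambda^3\eta_3
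\end{equation}
for probability measures $\eta_2,\eta_3$. The same holds for $\E\Lambda$. Also, for $r\in\{1,2\}$ and symmetric $\phi$,
\begin{equation}\label{ito}
\bigg\|\Pi_*^x\int\phi(t_1,\dots,t_r)\prod_{i=1}^r(P_{t_i}-1)\,dt\bigg\|^2\le\frac{r!}{(\nu x)^r}\int\phi^2e^{t_1+\dots+t_r}dt.
\end{equation}
To see this, first ignore the coordinate $k$. By the Mecke equation, the measure on the left has density $I_r(f)$ with respect to the Poisson law. Here $I_r$ is the multiple Wiener--It\^o integral and $f=\phi/\prod_i(\nu xe^{-t_i})$. The isometry $\E I_r(f)^2=r!\|f\|_2^2$ gives the bound; see \cite[Chapters 4 and 12]{lp}. Restoring $k$ applies a Markov kernel which respects convolution, and cannot increase the norm.

\begin{lemma}\label{steptimes}
For $a\ge0$, $\|\Pi_*^a(\Pi-\Pi_*)\|\lesssim\nu^2\sqrt{\log\Theta_a}/\Theta_a$. Hence $\|\Pi^n-\Pi_*^n\|\lesssim\nu\sqrt{\log\Theta}$.
\end{lemma}
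\begin{proof}
The terms of order at most one in \eqref{taylor} cancel in $\Pi-\Pi_*$. So $\|\Pi-\Pi_*\|\le\E\|\Lambda\|^2\lesssim\nu^2$, and we may assume $y=\nu a\ge e$. Put $T=\log y$. Split $\Lambda=\Lambda'+\Lambda''$ into the integrals over $[0,T]$ and $(T,\infty)$, and let
\[U^2=\frac1y\int_0^TZ(t)^2e^tdt,\qquad V=\int_T^\infty Z(t)dt.\]
Then $\|\Pi_*^{a/3}\Lambda'\|\lesssim\nu U$ by \eqref{ito}, and $\|\Lambda''\|\le2\nu V$. Minkowski's inequality and \eqref{Z} give $\E U^3\lesssim1/y$, and $\E V^r\lesssim1/y$ for $1\le r\le3$. By H\"older's inequality $\E[UV]\lesssim1/y$. Therefore
\[\|\Pi_*^a(\Pi-1-\E\Lambda)\|\lesssim\|\Pi_*^a\E[(\Lambda')^2]\|+\nu^2\E[UV+V^2]+\nu^3\E(U+V)^3,\]
and the last two terms are $O(\nu^2/y)$. For the first, use \eqref{ito} with $\phi=\nu^2\E[Z(t)Z(t')]$ on $[0,T]^2$:
\[\|\Pi_*^a\E[(\Lambda')^2]\|^2\lesssim\frac{\nu^4}{y^2}\int_0^T\!\!\int_0^Te^{-|t-t'|}dt\,dt'\lesssim\frac{\nu^4T}{y^2}.\]
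Finally $\|\Pi_*^a(\Pi_*-1-\E\Lambda)\|\le\|\Pi_*^{a/2}\E\Lambda\|^2\lesssim\nu^2/y$. The second assertion follows from Lemma \ref{doubling}, since $\nu/\Theta_a\le1/(a+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{times} for $\tau_n$]
The upper bound follows from \eqref{passtau} and Lemma \ref{steptimes}. By \eqref{bounded}, it remains to prove the lower bound for large $\theta$. We construct a bounded test function which detects overdispersion.

Let $J\le\log\theta$ be a positive integer. For $1\le j\le J$, let $N_j$ count the ages in $[j-1,j)$. Under $\Pi_*^n$ the $N_j$ are independent and Poisson, with means $m_j=\theta(e-1)e^{-j}$. Put $u_j=m_j^{-1/2}$, so that $u_j\le1$ and $\sum_ju_j\lesssim1$. Define
\[f_j=\re\exp\big(\mathrm iu_jN_j-m_j(e^{\mathrm iu_j}-1)\big)-1,\qquad F=\prod_{j=1}^J\Big(1+\frac{\mathrm if_j}{\sqrt J}\Big).\]
Then $|f_j|\le3$, $|F|\le e^{9/2}$, and $\int F\,d\Pi_*^n=1$.

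Under $\Pi^n$ the $N_j$ are conditionally independent and Poisson with random means $L_j$. Each $L_j$ is a sum of $n$ independent copies of $\nu\int_{j-1}^jZ$. By \eqref{Z}, the first four moments of $\int_{j-1}^jZ$ are $O(e^{-j})$. Its variance is $\gtrsim e^{-j}$, because it is at most $1/2$ with probability $\gtrsim1$ and at least $1$ with probability $\gtrsim e^{-j}$. So $X_j=u_j(L_j-m_j)$ satisfies
\[\E X_j=0,\qquad\E X_j^2\asymp\nu,\qquad\E X_j^4\lesssim\nu^2.\]
The conditional mean of $f_j$ is $g_j=\re e^{X_jz_j}-1$, where $z_j=(e^{\mathrm iu_j}-1)/u_j$. We have
\[|z_j|\le1,\qquad|\re z_j|\le u_j/2,\qquad\re(z_j^2)\le-c,\qquad\re(X_jz_j)\le1/2,\]
the last because $L_j\ge0$. Taylor's formula gives $|g_j|\lesssim u_j|X_j|+X_j^2$ and $\E g_j\le-c\nu+O(\nu^{3/2})$. Since $|g_j|\le3$, all partial products of the factors $1+\mathrm ig_j/\sqrt J$ are bounded. Hence
\[\bigg|\int F\,d\Pi^n-1-\frac{\mathrm i}{\sqrt J}\sum_j\E g_j\bigg|\lesssim\frac1J\E\Big(\sum_j|g_j|\Big)^2\lesssim\frac\nu J+\nu^2J.\]
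Together with \eqref{passtau}, this shows that
\[d(\Xi(\tau_n),\Xi^*)\ge c\nu\sqrt J-C\nu-C\nu^2J.\]
Choose $J=\lfloor\min\{\log\theta,c_1\nu^{-2}\}\rfloor$, with $c_1$ small enough to absorb the last term. For large $\theta$ and small $\nu_0$, the integer $J$ is large enough to absorb the middle term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{times} for $\sigma_n$]
\emph{Upper bound.} Let $\Sigma=\sum_{j<n}\Pi^{n-j}|_{\{k=j\}}$. The remaining part of the measure in \eqref{passsigma} is nonnegative if $\gamma\ge0$, and has norm $O(\nu)$ otherwise. So the distance from $\Law(H(\sigma_n))$ to $\Pi^n$ is at most $\|(\Pi^n-\Sigma)_+\|+O(\nu)$.

For $k\le n/2$,
\[\frac{b_{n-k}(j)}{b_n(j)}=\prod_{i=0}^{k-1}\frac{(1-j/(n-i))_+}{1-p}\ge1-\frac{4k}n\big(|j-np|+kp\big).\]
Also $\min\{1,k^2p/n\}\le k\sqrt\Theta/n$. Let $J$ be the number of nonempty steps among the first $n$ steps of the $\Pi$-walk. By \eqref{binomial},
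\[\|(\Pi^n-\Sigma)_+\|\lesssim\E\min\big\{1,S_n(|J-np|+\sqrt\Theta)/n\big\},\]
where the right side also covers the event $S_n>n/2$. The minimum is subadditive in the $n$ steps of $S_n$. Given any one step, the mean of $|J-np|$ is $O(\sqrt\Theta)$. By Jensen's inequality, and then subadditivity over clones, the right side is at most a constant times
\begin{equation}\label{shift}
n\,\E\min\{1,S_1\sqrt\Theta/n\}\le\nu\sqrt\Theta\,\ell(n/\sqrt\Theta)\asymp\epsilon_T.
\end{equation}
Lemma \ref{steptimes} and \eqref{epsT} complete the upper bound.

\emph{Lower bound.} Let $r=\lceil\theta\rceil$. If $|\Xi(\sigma_n)|>r$, then $A+B<n$ just before mutation number $r+1$. Proposition \ref{green} and $\P[\sigma_n<\infty]\ge1/\alpha$ give
\[\P\big[|\Xi(\sigma_n)|>r\big]\le\Psi:=\nu\sum_{a\ge1}\P[K_a=r,\ a+S_a<n].\]
Define $\Psi_*$ in the same way, with $\Pi_*$ in place of $\Pi$. From any starting point, the walk $K$ spends on average at most $1/p\lesssim1/\nu$ steps at $r$. Using
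\[\Pi^a-\Pi_*^a=\sum_{i<a}\Pi^{a-1-i}\,\Pi_*^i(\Pi-\Pi_*)\]
and Lemma \ref{steptimes}, we obtain
\[|\Psi-\Psi_*|\lesssim\sum_{i<n}\|\Pi_*^i(\Pi-\Pi_*)\|\lesssim\nu\log^{3/2}\Theta.\]

Let $f(y)=e^{-y}y^r/r!$, and let $V$ be a sum of $r$ independent variables with law $R$. As $f$ is increasing on $[0,\theta]$,
\[\Psi_*=\nu\sum_{a\ge1}f(\nu a)\P[a+V<n]\le\E\int_0^{(\theta-\nu V)_+}f(y)dy.\]
Now $\P[|\Xi^*|>r]=\int_0^\theta f$, and $f\gtrsim\theta^{-1/2}$ on $[\theta-\sqrt\theta,\theta]$. So \eqref{trunc} and \eqref{epsT} give
\[\P[|\Xi^*|>r]-\Psi_*\gtrsim\E\min\{1,V\sqrt\theta/n\}\gtrsim\min\{1,\epsilon_T\}.\]
If $\theta_0\le\theta\le\nu^{-3}$, with $\theta_0$ large and $\nu_0$ small, this absorbs the error $\nu\log^{3/2}\Theta$.

If $\theta>\nu^{-3}$, put $b=\lfloor c_1\theta\rfloor$, with $c_1$ so small that $2b\le(n-b)\P[S_1>0]$. Splitting the sum $\Psi$ at $a=n-b$ and using the Markov property,
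\[\Psi\lesssim\P[K_{n-b}\ge r]+\P[S_{n-b}\le b]\lesssim\frac\theta{(\nu b)^2}+\frac1\theta\lesssim\nu.\]
Here Chebyshev's inequality was applied to $K_{n-b}$ and to the number of positive steps of $S$. Since $\P[|\Xi^*|>r]\ge1/4$ for large $\theta$, the distance is $\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:future}]
Condition on the past, with $a$ wildtype cells at the stopping time. The subsequent mutations on $[0,T]$ are a union of $a$ independent Cox processes with intensity $\nu A(t)$, where $A(0)=1$. The first expansion in \eqref{taylor}, and \eqref{ito} with $r=1$ and $t$ replaced by $-t$, verify the hypothesis of Lemma \ref{doubling} with a constant sequence $g\lesssim\nu$. So these mutations are within $O(\nu)$ of a Poisson process with intensity $a\nu e^t$.

Comparing the Poisson total counts, changing $a$ to $n$ costs $O(\min\{1,(n-a)\nu/\sqrt\Theta\})$. At $\tau_n$ this is zero. At $\sigma_n$, the law of $n-a=B(\sigma_n)$ is within $O(\epsilon_T)$ of that of $S_n$. Since $\nu/\sqrt\Theta\le\sqrt\Theta/n$, the expected cost is $O(\epsilon_T)$ by \eqref{shift}.
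\end{proof}

\subsection*{Proofs for Section \ref{sec:mutants}}
The fluctuations of $B^*_x$ have the scale
\[s_x=\begin{cases}\sqrt{\Theta_x},&\gamma<1/2;\\ \sqrt{\Theta_x\log\Theta_x},&\gamma=1/2;\\ \Theta_x^\gamma,&\gamma>1/2.\end{cases}\]
Write $s=s_n$. Lemma \ref{clone} gives
\begin{equation}\label{scale}
\theta\sum_jR(j)\min\{1,j^2/s^2\}\lesssim1.
\end{equation}

\begin{lemma}\label{smooth}
For $x\ge0$ and $j\ge0$, $\|\mu_*^x(\delta_j-1)\|\lesssim\min\{1,j/s_x\}$.
\end{lemma}
\begin{proof}
By the triangle inequality we may take $j=1$. For a unimodal law $\eta$ we have $\|\eta(\delta_1-1)\|=2\max_k\eta(k)$. If $\gamma<1/2$, apply this to the Poisson law with mean $\nu xR(1)$, which is a convolution factor of $\mu_*^x$.

For $\gamma\ge1/2$ we use a theorem of Steutel and van Harn \cite[Section 2]{sv}: a compound Poisson law on $\mathbb Z_{\ge0}$ is unimodal if its jump law $R$ has $jR(j)$ nonincreasing on $j\ge1$. By Lemma \ref{clone} this applies to $\mu_*^x$. Fourier inversion gives
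\[\max_k\mu_*^x(k)\le\int_0^\pi\exp\Big(-c\nu xu^2\sum_{j\le\pi/u}j^2R(j)\Big)du.\]
The expression $u^2\sum_{j\le\pi/u}j^2R(j)$ has order $u^2\log(e\pi/u)$ if $\gamma=1/2$, and $u^{1/\gamma}$ if $\gamma>1/2$. So the integral is $O(1/s_x)$; in the first case, split it at $u=\Theta_x^{-1/4}$.
\end{proof}

\begin{lemma}\label{stepmutants}
Let $a\ge0$ and $w(t)=\min\{1,e^{\gamma t}/s_a\}$. Then
\[\E\Big(\int_0^\infty Z(t)w(t)dt\Big)^2\lesssim\frac1{\Theta_a},\qquad\|\mu_*^a(\mu-\mu_*)\|\lesssim\frac{\nu^2}{\Theta_a},\qquad\|\mu^a-\mu_*^a\|\lesssim\nu.\]
\end{lemma}
\begin{proof}
By \eqref{Z}, the expectation is at most a constant times $\int_0^\infty e^{-t}w(t)\int_0^tw(t')dt'dt$. For $\gamma<1/2$ this is $O(s_a^{-2})$. For $\gamma\ge1/2$, splitting at $t_0=\gamma^{-1}\log s_a$ bounds it by a constant times
\[s_a^{-2}\int_0^{t_0}e^{(2\gamma-1)t}dt+e^{-t_0}\lesssim1/\Theta_a.\]
Let $\bar\Lambda$ be the $k$-marginal of $\Lambda$. Lemma \ref{smooth} and $\E Y(t)=e^{\gamma t}$ give $\|\mu_*^{a/2}\bar\Lambda\|\lesssim\nu\int Zw$. By \eqref{taylor} and Jensen's inequality,
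\[\|\mu_*^a(\mu-\mu_*)\|\le\E\|\mu_*^{a/2}\bar\Lambda\|^2\lesssim\nu^2/\Theta_a.\]
Lemma \ref{doubling} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
The upper bound follows from \eqref{passtau} and Lemma \ref{stepmutants}. For the lower bound, by \eqref{bounded} and \eqref{passtau}, it suffices to show that $\|\mu^n-\mu_*^n\|\gtrsim\nu$ for all large $\theta$.

On the half-disc $\{|z|\le2,\ \re z\ge0\}$ put
\[\psi_z(t)=\E[1-e^{-zY(t)/s}],\qquad L_z=\nu\int_0^\infty Z(t)\psi_z(t)dt,\]
and
\[\Phi(z)=\frac{\E e^{-zS_n/s}}{\E e^{-zB_n^*/s}}-1=\big(\E e^{-(L_z-\E L_z)}\big)^n-1.\]
The function $\Phi$ is continuous, and analytic in the interior. We have $\re L_z\ge0$, and $\E|L_z|^2\lesssim\nu^2/\Theta$ by Lemma \ref{stepmutants}. Hence $|\Phi|\lesssim\nu$ throughout. On the diameter, \eqref{scale} shows that the denominator has modulus $\gtrsim1$, so there $|\Phi|\lesssim\|\mu^n-\mu_*^n\|$. Since $\log|\Phi|$ is subharmonic,
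\[|\Phi(1)|\lesssim\|\mu^n-\mu_*^n\|^\omega\nu^{1-\omega},\]
where $\omega\in(0,1)$ is the harmonic measure of the diameter seen from $1$. It remains to prove $\Phi(1)\gtrsim\nu$.

Let $L=L_1$, and let $L'$ be defined from an independent copy $Z'$ of $Z$. From $e^{-y}-1+y\gtrsim\min\{1,y^2\}$ we get
\[\Phi(1)\gtrsim n\E\min\{1,(L-\E L)^2\}\gtrsim n\E\min\{1,(L-L')^2\}.\]
Put $t_0=3$ if $\gamma<1/2$, and $t_0=\gamma^{-1}\log s$ otherwise. For $t\le t_0$, the variable $V=Y(t)/s$ satisfies $\E V^2\lesssim(\E V)^2\lesssim\E V$. By the Cauchy--Schwarz inequality,
\[\psi_1(t)\ge\E\frac V{1+V}\ge\frac{(\E V)^2}{\E V+\E V^2}\gtrsim\frac{e^{\gamma t}}s.\]
With probability $\gtrsim1$, the first jump of $Z'$ is a death before time $1$. If also $Z$ dies out at a time $t\in[2,t_0]$, then $L-L'\ge\nu\int_1^t\psi_1\gtrsim\nu e^{\gamma t}/s$. By \eqref{Z} the extinction time has density at least $e^{-t}/\alpha$. So for large $\theta$,
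\[\Phi(1)\gtrsim\frac{n\nu^2}{s^2}\int_2^{t_0}e^{(2\gamma-1)t}dt\gtrsim\frac{n\nu^2}\Theta\gtrsim\nu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
We begin with the assertion about $Q_n$. By \eqref{passsigma}, we must show that
\begin{equation}\label{goal}
\sum_{a\ge1,\ a+k=n}\Big|1+\frac{\gamma k}a\Big|\,\big|\mu^a(k)-\mu_*^a(k)\big|\lesssim\nu.
\end{equation}

\emph{The case $\gamma<1$.} For $\eta\in\{\mu,\mu_*\}$ we have $(k/a)\eta^a(k)=(\eta^{a-1}D\eta)(k)$. By Lemma \ref{diagonal} these terms sum to $O(\nu)$, so the first factor in \eqref{goal} can be removed. Let $m=\lceil n/2\rceil$. The terms with $a<m$ sum to at most $\P[S_n>n/2]+\P[B_n^*>n/2]$, which is $O(\nu)$ by Markov's inequality. For $a\ge m$ write
\[\mu^a-\mu_*^a=\mu^{a-m}(\mu^m-\mu_*^m)+\sum_{i=m}^{a-1}\mu^{a-1-i}\mu_*^i(\mu-\mu_*).\]
By Lemmas \ref{diagonal} and \ref{stepmutants}, these terms contribute at most a constant times $\nu+\sum_{i=m}^{n-1}\nu^2/\Theta_i\lesssim\nu$.

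\emph{The case $\gamma\ge1$.} On states $x=(a,k)$ with $a\ge1$, put $G(x)=\mu^a(k)/a$ and $G_*(x)=\mu_*^a(k)/a$. Let $r(x,y)$ be the transition rates of $(A,B)$, and $r(x)$ the total rate out of $x$. By Proposition \ref{green}, $G/\alpha$ is the expected occupation time. Counting arrivals and departures gives
\[\alpha1_{\{x=(1,0)\}}+\sum_yG(y)r(y,x)-G(x)r(x)=0.\]
Let $\varepsilon(x)$ be the left side with $G_*$ in place of $G$. Lemma \ref{clone} gives $\mathcal A\mu_*^a=a\nu(R-\delta_1)\mu_*^a$. Therefore
\begin{align*}
\varepsilon(a,\cdot)&=\alpha\mu_*^{a-1}+\beta\mu_*^{a+1}-(\alpha+\beta)\mu_*^a+\nu(\delta_1-1)\mu_*^a+\nu(R-\delta_1)\mu_*^a\\
&=\mu_*^{a-1}\varphi(\nu(R-1)),
\end{align*}
where $\varphi(y)=\alpha+\beta e^{2y}-(\alpha+\beta-y)e^y$. This entire function satisfies $\varphi(0)=\varphi'(0)=0$. By Lemmas \ref{smooth} and \ref{clone},
\[\|\mu_*^v(R-1)\|\lesssim\sum_jR(j)(j/s_v)^{3/(4\gamma)}\lesssim\Theta_v^{-3/4}.\]
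Taking $v=(a-1)/2$, we obtain $\sum_x|\varepsilon(x)|\lesssim\sum_{a\ge1}\nu^2\Theta_a^{-3/2}\lesssim\nu$.

The function $\Delta=|G-G_*|$ satisfies
\[\Delta(x)r(x)\le\sum_y\Delta(y)r(y,x)+|\varepsilon(x)|.\]
Sum this over $\{a\ge1,\ a+k\le l\}$. Transitions within this finite set cancel. In any state, the rate at which $a+k$ decreases is at most $\varrho_0<1$ times $\alpha a+\alpha_Bk$. So $U_l=\sum_{a+k=l}(\alpha a+\alpha_Bk)\Delta(a,k)$ satisfies
\[U_l\le\varrho_0U_{l+1}+C\nu.\]
Since $U_l\lesssim l^2$, iteration gives $U_n\lesssim\nu$. This implies \eqref{goal}.

\emph{Comparison with $\widetilde B_n$.} For $k<n$, by considering the first jump of $B^*$ after $n-k$,
\begin{align*}
\P[\widetilde B_n=k]&=\P[B^*_{n-k}\le k\le B^*_{n-k+1}]\\
&\ge\mu_*^{n-k}(k)+(1-e^{-\nu})\sum_{j\ge1}\mu_*^{n-k}(k-j)\bar R(j).
\end{align*}
The formula for $D\mu_*^x$ gives
\[Q_n(k)=\mu_*^{n-k}(k)+\nu\sum_{j\ge1}\mu_*^{n-k}(k-j)\,\gamma jR(j).\]
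By \eqref{flux} and \eqref{variation}, $\sum_{j\ge1}|\bar R(j)-\gamma jR(j)|\le2\beta_B$. Also $\nu\le(1+\nu)(1-e^{-\nu})$. Lemma \ref{diagonal} now shows that
\[\sum_k\big(Q_n(k)-\P[\widetilde B_n=k]\big)_+\le(1+2\beta_B)\nu.\]
The distance between two probability laws is the mass of the positive part of their difference. Hence $d(B(\sigma_n),\widetilde B_n)\lesssim\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
\emph{Upper bound.} We may assume $\epsilon_B\le1$. Note that $\epsilon_B\gtrsim\nu$. By Theorem \ref{total},
\[d(B(\sigma_n),B_n^*)\le C\nu+\P[B_n^*>n/2]+\sum_{1\le k\le n/2}|Q_n(k)-\mu_*^n(k)|.\]
Remove the jumps larger than $n$ and take a second moment:
\[\P[B_n^*>n/2]\lesssim\theta\sum_jR(j)\min\{1,j^2/n^2\}+\nu^2\ell(n)^2\lesssim\epsilon_B.\]
For $\gamma=1$ the last step uses $\log n\le\log\Theta+\log(1/\nu)$.

Next, the formula for $D\mu_*^x$ and $\partial_x\mu_*^x=\nu(R-1)\mu_*^x$ give
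\begin{align*}
Q_n(k)-\mu_*^n(k)&=(\gamma-1)\nu(\mu_*^{n-k}DR)(k)+\frac\theta k\big((\mu_*^{n-k}-\mu_*^n)DR\big)(k)\\
&=(\gamma-1)\nu(\mu_*^{n-k}DR)(k)-\nu\theta\int_0^1\big(\mu_*^{n-vk}(R-1)DR\big)(k)\,dv.
\end{align*}
By Lemma \ref{diagonal}, the first terms contribute at most $|\gamma-1|\nu\ell(n)\lesssim\epsilon_B$. Since $R-1=(\delta_1-1)\bar R$, the second terms contribute at most $\nu\theta M$, where
\[M=\big|\mu_*^{n/2}(\delta_1-1)\,\bar R\,DR\big|\{k\le n\}.\]
If $\gamma<1$ then $\bar R$ and $DR$ are finite measures. So $M\lesssim1/s$ by Lemma \ref{smooth}, and $\nu\Theta/s=\epsilon_B$.

If $\gamma\ge1$, split $\bar R$ and $DR$ over the blocks $\{j:2^i\le j+1<2^{i+1}\}$ with $2^i\le n+1$. By Lemma \ref{clone}, both sequences are monotone and $O(2^{-i/\gamma})$ on block $i$. So each piece has norm $O(2^{i(1-1/\gamma)})$, and multiplication by $\delta_1-1$ improves this bound by the factor $2^{-i}$. Attaching $\delta_1-1$ either to a piece or to $\mu_*^{n/2}$ gives
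\[M\lesssim\sum_{2^i\le n+1}\ \sum_{i'\le i}2^{(i+i')(1-1/\gamma)}\min\{1/s,2^{-i}\}.\]
For $\gamma=1$ this is $O(\Theta^{-1}\log^2\Theta)$. For $\gamma>1$, bound the minimum by $s^{-1/\gamma}2^{-i(1-1/\gamma)}$ to get $O(\Theta^{-1}n^{1-1/\gamma})$. In both cases $\nu\theta M\lesssim\epsilon_B$.

\emph{Lower bound.} Since $B(\sigma_n)\le n$, the distance is at least $\P[B_n^*>n]\ge1-e^{-\theta\bar R(n)}$. This settles $\gamma>1$, and also $\gamma=1$ with $\theta$ bounded.

Now let $\gamma\le1$ and $\theta\ge\theta_0$. Write $\ell=\ell(s)$. Then $\epsilon_B\asymp\nu\theta\ell^2/s$, and $\theta\ell/s\to\infty$ as $\theta\to\infty$. Put
\[b=\lfloor\min\{n/2,\theta\ell/4\}\rfloor,\qquad m=\nu(n-b)\ell\ge\theta\ell/2.\]
By \eqref{scale}, with probability $\gtrsim1$ no jump of $B^*$ up to $n-b$ exceeds $s$. The sum of the smaller jumps is independent of this event, with mean $m+O(s)$ and variance $O(s^2)$. Hence $\P[|B^*_{n-b}-m|\le Cs]\gtrsim1$ for a suitable $C$. For $\theta_0$ large we have $m-Cs\ge b$.

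For every integer $k\ge b$,
\[d(\widetilde B_n,B^*_n)\ge\P[\widetilde B_n\le k]-\P[B^*_n\le k]\ge\P[B^*_{n-b}\le k<B^*_n].\]
Average over the integers in $[m-Cs,m+(C+1)s]$. Independence of increments and \eqref{trunc} give
\[d(\widetilde B_n,B^*_n)\gtrsim\E\min\{1,B_b^*/s\}\gtrsim\min\{1,\nu b\ell/s\}\gtrsim\min\{1,\epsilon_B\}.\]
As $\epsilon_B/\nu\to\infty$ when $\theta\to\infty$, the error $O(\nu)$ in Theorem \ref{total} is absorbed for large $\theta_0$ and small $\nu_0$.
\end{proof}

\subsection*{Proof for Section \ref{sec:sfs}}
\begin{proof}[Proof of Corollary \ref{sfs}]
By linearity of expectation the sum equals $2d(B(\sigma_n),\widetilde B_n)$. For small $\chi$ we have $\nu\asymp\chi$, and the four rates lie in a compact subset of $\{\gamma\ge1\}$. For $\gamma\ge1$, the proof of Theorem \ref{total} rests on \eqref{passsigma} and Lemmas \ref{clone} and \ref{smooth}. Their constants, and those in the proof itself, are bounded on such a set. So Theorem \ref{total} applies with a single constant.
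\end{proof}

\end{document}
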